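\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\real{\mathbb{R}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\def\id{\mathrm{id}}
\def\CC{\mathcal{C}}
\def\FF{\mathcal{F}}
\def\KK{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\MM{\mathcal{M}}
\def\RR{\mathcal{R}}

\begin{document}
\title[An exact criterion for linear response]{An exact criterion for linear response of piecewise expanding interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baladi and Smania proved that the SRB measure of a smooth family $f_t$ of piecewise expanding unimodal maps is differentiable at $t=0$ if $f_t$ is tangent to the topological class of a good mixing map. We determine exactly when differentiability holds, with no assumption on the dynamics of $f_0$. For smooth and for continuous observables alike, it holds if and only if the infinitesimal deformation is horizontal and an explicit trapping function is $o(t)$. Horizontality alone is the criterion precisely when the turning point is nonperiodic or the harmonic mean of its two multipliers exceeds $2$. At the threshold a new term appears in the one-sided derivative. For maps with any number of turning points and discontinuities, horizontality is sufficient but not necessary, and we find the condition which replaces it. There we assume uniform Lasota--Yorke bounds and, in the nonhorizontal case, a weak recurrence condition. Neither can be dropped.
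\end{abstract}
\maketitle

\section{Introduction}

A piecewise expanding interval map $f$ preserves an absolutely continuous probability measure \cite{LY}. When there is only one, we call it the SRB measure of $f$. Let $f_t$ be a smooth family through $f_0=f$, with SRB measures $\mu_t=\rho_t\,dx$. One says that \emph{linear response} holds if
$$\RR(t)=\int\varphi\,d\mu_t$$
is differentiable at $t=0$ for all $\varphi$ in a reasonable class of observables. One then looks for a formula for $\RR'(0)$ in terms of the infinitesimal deformation $v=\partial_tf_t|_{t=0}$, like the one found by Ruelle \cite{Ru} for hyperbolic attractors.

Under uniform Lasota--Yorke bounds, Keller \cite{Ke} obtained $\|\rho_t-\rho_0\|_{L^1}=O(t\ln|t|)$, and this modulus is attained \cite{Ba}, \cite{MM}. For unimodal maps with turning point $c$, the reference result is due to Baladi and Smania \cite[Theorem~5.1]{BS1}. They proved linear response for continuous observables, with a formula, when $f$ is mixing, $v=X\circ f$, and either $f_t$ stays in the topological class of $f$, or $f_t$ is tangent to this class and $f$ is \emph{good}. Here, good means that $c$ is not periodic, or has period $p$ and $\inf|(f^p)'|>2$. For good maps, tangency amounts to a linear condition on $v$, called \emph{horizontality} \cite{BS2}. In \cite{BS3} the assumption $v=X\circ f$ was removed from the differentiability statement, though not from the formula, and higher derivatives were obtained inside the topological class.

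In the other direction, \cite[Theorem~7.1]{BS1} and its corrigendum show that linear response fails for nonhorizontal $v$, provided that $c$ is not periodic and that the two slopes at $c$ have the same modulus if $c$ is recurrent. The periodic case is left there as an expectation. For the behaviour at typical transversal parameters see \cite{dLS}, and for a survey see \cite{BaICM}. Discontinuous perturbations of smooth endomorphisms are treated in \cite{Ca}.

Periodic turning points have long been known to threaten even the continuity of $\mu_t$, starting with the W-shaped map of \cite{Ke}; see also \cite{EM}, \cite{KB}. The harmonic mean of the slopes enters the Lasota--Yorke inequality of \cite{EG}. For a piecewise affine W-shaped family, Li \cite{Li} showed that it decides whether $\lim\mu_t$ is absolutely continuous, atomic, or a mixture. These works concern the limit of $\mu_t$, whereas we need the next order.

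\smallskip
Our main result, Theorem~\ref{main}, settles the linear response problem for all unimodal families with the smoothness assumed in \cite{BS1}. We need no mixing, goodness, symmetry or recurrence hypothesis, and $v$ is arbitrary. Along the way we treat maps with several turning points and discontinuities. Informally, the picture is as follows.

\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item A unimodal family has linear response, for smooth or equivalently for continuous observables, if and only if $v$ is horizontal and $\tau(t)=o(t)$. The trapping function $\tau$ is explicit, and vanishes unless $c$ is periodic (Theorem~\ref{main}).
\item Horizontality alone is the criterion for all perturbations of a unimodal map $f$ if and only if $c$ is not periodic, or has period $p$ and
$$|(f^p)'(c^-)|^{-1}+|(f^p)'(c^+)|^{-1}<1$$
(Corollary~\ref{threshold}). When this sum is $1$, a one-sided derivative may exist without being determined by $f$ and $v$ (Remark~\ref{anomalous}).
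\item For any piecewise expanding interval map with an SRB measure, and any perturbation with uniform Lasota--Yorke bounds, horizontality implies linear response (Theorem~\ref{general}). The converse is false (Appendix~\ref{example}).
\item In the setting of (iii), a one-sided derivative for all continuous observables forces the solvability of a ``boundary layer'' equation. Solvability is also sufficient, unless critical orbits approach the critical set doubly exponentially fast (Theorem~\ref{general}). Without critical connections, it reduces to finitely many explicit identities (Corollary~\ref{explicit}).
\end{enumerate}

The Lasota--Yorke assumption cannot be omitted, by (ii), and some recurrence assumption is needed in (iv), by Appendix~\ref{example}. Beyond the unimodal case we do not classify the families without uniform Lasota--Yorke bounds, and we prove necessity for continuous observables only.

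\smallskip
Unlike \cite{BS1} and \cite{BS3}, we use no conjugacies. We magnify a neighbourhood of each postcritical point by the factor $1/t$. In the limit $f_t$ becomes a piecewise affine map of a union of lines, and the boundary layer equation is the invariance equation for this map. Its solutions give almost invariant densities for $f_t$. Near a periodic turning point we first accelerate the dynamics, and then compute the time which was skipped. The description of the density by its jumps comes from \cite{Ba}, and the idea of following the displaced jumps along the postcritical orbit comes from \cite[\S7]{BS1} and \cite{dLS}.

Section~\ref{setting} contains the definitions, and Section~\ref{operators} the facts on transfer operators. General maps are studied in Section~\ref{layers}. The main theorem is proved in Section~\ref{mainsec}, except for the necessity of horizontality, which occupies Section~\ref{necsec}.

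\section{The setting, the infinitesimal conjugacy and the trapping function}\label{setting}

\subsection{Piecewise expanding maps and their perturbations}

Let $I=[0,1]$, and let $\CC\subset I$ be a finite set containing $0$ and $1$. A function is \emph{piecewise $C^r$} if its restriction to each component of $I\setminus\CC$ has a $C^r$ extension to the closure. All $C^r$ norms are taken piecewise. A \emph{piecewise expanding map} is a piecewise $C^2$ map $f$ with values in $I$ and $\inf|f'|>1$. It is \emph{unimodal} if it is continuous, $\CC=\{0,c,1\}$, and $f(0)=f(1)=0$. In this case we put $c_k=f^k(c)$.

\begin{definition}
Let $f$ be piecewise expanding and piecewise $C^3$. A \emph{perturbation} of $f$ is a family $f_t$, $|t|<\epsilon$, of piecewise expanding maps with the same set $\CC$ such that, for some function $v$,
$$\|f_t-f\|_{C^2}=O(t),\qquad \|f_t-f-tv\|_{C^0}=O(t^2).$$
It is \emph{unimodal} if every $f_t$ is unimodal.
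\end{definition}

The $C^{2,3}$ perturbations of \cite{BS1} are of this kind. The definition implies that $v'$ exists and is piecewise Lipschitz, and, by interpolation,
\begin{equation}\label{interp}
\|f_t-f-tv\|_{C^1}=O(|t|^{3/2}).
\end{equation}
We fix $1<\lambda<\inf|f'|$ and $\Lambda>\sup|f'|$. The parameter $t$ is always small, and $C$ denotes constants independent of $t$. On each interval where $f_t^n$ is smooth we have the usual distortion bounds
\begin{equation}\label{dist}
\Bigl|\Bigl(\frac1{(f^n_t)'}\Bigr)'\Bigr|\le C,\qquad
\Bigl|\ln\frac{(f_t^n)'(x)}{(f_t^n)'(y)}\Bigr|\le C|f_t^n(x)-f_t^n(y)|.
\end{equation}

The \emph{one-sided points} are the symbols $x^\sigma$, with $x\in I$ and $\sigma=\pm$, other than $0^-$ and $1^+$. Functions are evaluated at them by one-sided limits, and $f$ maps one-sided points to one-sided points. We also write $f(x^\sigma)$ for the underlying point of $I$. Put
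$$P_0=\CC,\qquad P_{n+1}=\CC\cup\{f(x^\pm)\mid x\in P_n\},\qquad P=\bigcup_nP_n,$$
and $d(x)=\dist(x,\CC\setminus\{x\})$. We say that $f$ is \emph{moderately recurrent} if there is $\lambda_1\in(1,\inf|f'|)$ such that
\begin{equation}\label{rec}
\min_{x\in P_n}d(x)\ge\exp(-\lambda_1^n)\quad\text{for all large }n.
\end{equation}
We then take $\lambda>\lambda_1$. Note that exact returns to $\CC$ are allowed.

\subsection{Horizontality and the infinitesimal conjugacy $\alpha$}

On one-sided points define
$$\alpha(\xi)=-\sum_{j\ge0}\frac{v(f^j(\xi))}{(f^{j+1})'(\xi)}.$$
This is the bounded solution of the twisted cohomological equation
\begin{equation}\label{tce}
v=\alpha\circ f-f'\alpha.
\end{equation}

\begin{definition}
The function $v$ is \emph{horizontal} if $\alpha(x^\pm)=0$ for all $x\in\CC$.
\end{definition}

For a unimodal perturbation, $v$ is continuous and vanishes on $\partial I$. Let $M_f$ be the minimal period of $c$, with $M_f=\infty$ if $c$ is not periodic. Then $v$ is horizontal if and only if
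$$J:=\sum_{j=0}^{M_f-1}\frac{v(c_j)}{(f^j)'(c_1)}=0$$
(in the periodic case, sum a geometric series). This is the definition of \cite{BS1}.

Stronger forms of the next lemma are in \cite{BS3} and \cite{GS}.

\begin{lemma}\label{holder}
If $v$ is horizontal then $\alpha$ is a H\"older function on $I$.
\end{lemma}

\begin{proof}
The values $\alpha(x^\pm)$ agree, since both are given by the series stopped at the first visit of $x$ to $\CC$. Let $\omega(r)$ be the largest oscillation of $\alpha$ on intervals of length $r$, and fix $n$ with $\lambda^n>4$. The function $\alpha-\alpha\circ f^n/(f^n)'$ is Lipschitz on each branch of $f^n$, and a short interval meets at most two branches. Hence $\omega(r)\le Cr+\frac12\omega(\Lambda^nr)$ for small $r$. Since $\omega$ is bounded, iteration gives $\omega(r)\le Cr^\gamma$ for some $\gamma>0$.
\end{proof}

\subsection{Periodic turning points}\label{periodic}

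Let $f_t$ be a unimodal perturbation, and suppose that $c$ has minimal period $p$ for $f$. Put $G_t=f_t^p$. In this situation we always orient $I$ so that $G_0$ has a local minimum at $c$. Set
$$\delta(t)=G_t(c)-c=t\,(f^{p-1})'(c_1)\,J+O(t^2),\qquad
\kappa(t)=\frac1{|G_t'(c^-)|}+\frac1{|G_t'(c^+)|}.$$
If $\delta(t)<0$, then $G_t$ has a unique fixed point $y_0>c$ close to $c$. Let $T_t$ be the component of $\{G_t\le y_0\}$ containing $c$, so that $|T_t|\asymp|\delta(t)|$. The points which leave $T_t$ form the interval
$$\Gamma_t=\{x\in T_t\mid G_t(x)\notin T_t\},$$
which is empty or contains $c$.

\begin{definition}
If $c$ is periodic and $\delta(t)<0$, the \emph{trapping function} is
$$\tau(t)=|T_t|^2/|\Gamma_t|\in(0,\infty].$$
If $c$ is not periodic, or if $\delta(t)\ge0$, we set $\tau(t)=0$.
\end{definition}

With $l=|G_t(T_t)|$ we have $|T_t|=l\,(\kappa(t)+O(|T_t|))$ and $|\Gamma_t|=\max(l-|T_t|,0)\,(\kappa(t)+O(|T_t|))$. Therefore
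\begin{equation}\label{leak}
|\Gamma_t|/|T_t|=\max(1-\kappa(t),0)+O(|T_t|).
\end{equation}

\section{Transfer operators and their resolvents}\label{operators}

\subsection{Uniform Lasota--Yorke bounds}

Functions on $I$ are extended by zero to $\real$. We write $Dh$ for the distributional derivative, $\var h$ for its total variation, and $BV$ for the space of functions on $I$ with $\var h<\infty$. Thus $\|h\|_1\le\|h\|_\infty\le\var h$. Let $\LL_t$ be the transfer operator of $f_t$ on densities, and $\LL=\LL_0$. Summing over the domains $Z$ of the branches,
\begin{equation}\label{DL}
D(\LL h)=\sum_Z(f|_{\overline Z})_*\,D(1_Zh/f').
\end{equation}

We shall use the following estimate (cf.\ \cite{Ke}). Let $\phi_0,\phi_1$ be monotone maps of a bounded interval, with $|\phi_i'|^{\pm1}$ and $|\phi_0''|$ bounded. Then the images of a density $h$ satisfy
\begin{equation}\label{keller}
\|\phi_{0*}h-\phi_{1*}h\|_1\le C\|\phi_0-\phi_1\|_{C^1}\var h.
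\end{equation}
This is clear for indicators of intervals, and follows in general by superposition. In particular $\|(\LL_t-\LL)h\|_1\le C|t|\var h$.

\begin{definition}
Let $t$ range over a set accumulating at $0$. A family $\KK_t$ of positive, integral preserving operators on $L^1(I)$ is \emph{stable} if there are $C$ and $\theta<1$ such that, for small $t$,
\begin{equation}\label{LY}
\var\KK_t^nh\le C\theta^n\var h+C\|h\|_1,\qquad n\ge1,\ h\in BV.
\end{equation}
\end{definition}

The next lemma is the classical argument of \cite{LY}, in the form that we need.

\begin{lemma}\label{complexity}
Let $\hat f_t$ be maps of $I$, defined almost everywhere, with at most countably many branches, each a restriction of a branch of a positive iterate of $f_t$. Suppose that there are $C_0$, $\theta_0<1$ and $r_n>0$ such that, for each $n$, all small enough $t$ and all intervals $A$ with $|A|\le r_n$,
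\begin{equation}\label{weights}
\sum_Z\sup_{Z\cap A}|(\hat f_t^n)'|^{-1}\le C_0\theta_0^n,
\end{equation}
where $Z$ runs over the branches of $\hat f^n_t$ meeting $A$. Then the transfer operators $\widehat\LL_t$ of $\hat f_t$ are stable. In particular $\LL_t$ is stable in each of these cases:
\begin{enumerate}
\item the family is constant, or $\inf|f'|>2$;
\item no point of $\CC\setminus\partial I$ is periodic for the two-valued map $x\mapsto f(x^\pm)$;
\item $f_t$ is unimodal, $c$ is periodic, and $t$ is restricted to $\{\delta(t)\ge0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $I$ into intervals $A$ of length between $r_n/2$ and $r_n$. By (\ref{DL}) and (\ref{dist}),
$$\var\widehat\LL^n_th\le C_0\theta_0^n\sum_A\bigl(\var_Ah+2\sup_A|h|\bigr)+C\|h\|_1\le3C_0\theta_0^n\var h+C_n\|h\|_1.$$
Use this for $n=1$ and for one large $n$, and iterate.

For the particular cases, fix $n$, take $|A|$ and $t$ small, and count the pieces into which $f_t^n$ cuts $A$. There are at most $2^n$, and at most two for a constant family. In case (ii), no piece is cut twice at the same point of $\CC$, so there are at most $2^{\#\CC}$. In case (iii) there are at most two, because after the first cut the pieces come back near $c$ only on its right.
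\end{proof}

\subsection{Resolvents}

From now on $f$ has a unique absolutely continuous invariant probability measure $\mu=\rho\,dx$. For unimodal maps this is automatic, and moreover
\begin{equation}\label{positive}
\rho(c^\pm)>0.
\end{equation}
Indeed, an invariant density lies in $BV$ by (\ref{LY}), so it is bounded below on an interval. Some iterate of this interval contains $c$ in its interior, so the density is bounded below near $c$. In particular no two invariant densities are mutually singular, which gives uniqueness.

The following variant of \cite{Ke}, \cite{KL} does not require mixing. Let $BV_0$ be the space of $h\in BV$ with $\int h=0$.

\begin{lemma}\label{resolvent}
Let $\KK_t$ be stable, with $\|(\KK_t-\LL)h\|_1\le C|t|\var h$. For small $t$, the operator $\KK_t$ has a unique invariant probability density $\rho_t$, and $\id-\KK_t$ is invertible on $BV_0$. We have $\var\rho_t\le C$, and the operators $Q_th=(\id-\KK_t)^{-1}(h-\rho_t\int h)$ satisfy
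\begin{equation}\label{Q}
\var Q_th\le C\var h,\qquad\|Q_th\|_1\le Cn\|h\|_1+C\theta^n\var h\quad(n\ge1).
\end{equation}
If $Q$ is the corresponding operator for $\LL$, then
\begin{equation}\label{QQ}
\|\rho_t-\rho\|_1=O(t\ln|t|),\qquad\|(Q_t-Q)h\|_1\le C|t|\ln^2|t|\,\var h.
\end{equation}
\end{lemma}

\begin{proof}
We claim that $\var u\le C\var(u-\KK_tu)$ on $BV_0$ for small $t$. Otherwise there are $t_j\to0$ and $u_j\in BV_0$ with $\var u_j=1$ and $\var(u_j-\KK_{t_j}u_j)\to0$. By (\ref{LY}), $\liminf\|u_j\|_1>0$. Helly's theorem then gives a nonzero $u\in BV_0$ with $\LL u=u$. Its positive and negative parts are invariant, contradicting the uniqueness of $\mu$.

By Hennion's theorem \cite{He}, (\ref{LY}) implies that $\KK_t$ has essential spectral radius at most $\theta$. So $\id-\KK_t$ has index zero on $BV_0$, and is invertible there. Invariant probability densities exist and have bounded variation by (\ref{LY}), hence $\rho_t$ is unique. This proves the first bound of (\ref{Q}). Note that
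\begin{equation}\label{Qid}
Q_t(\id-\KK_t)h=h-\rho_t\textstyle\int h.
\end{equation}
Thus $Q_th=\sum_{j<n}(\KK_t^jh-\rho_t\int h)+Q_t\KK_t^nh$, which gives the second bound. For (\ref{QQ}), apply that bound with $n\asymp|\ln|t||$ to
$$\rho_t-\rho=Q_t(\KK_t-\LL)\rho,\qquad(Q_t-Q)h=Q_t(\KK_t-\LL)Qh+Q_t(\rho-\rho_t)\textstyle\int h.\qedhere$$
\end{proof}

We record a consequence of (\ref{Q}):
\begin{equation}\label{negl}
\var h_t=O(1)\ \text{ and }\ \|h_t\|_1=o(t/\ln|t|)\quad\Longrightarrow\quad\|Q_th_t\|_1=o(t).
\end{equation}

\subsection{The jumps of the invariant density}

Put $s_x=\rho(x^+)-\rho(x^-)$. For unimodal maps the following is \cite[Proposition~3.3]{Ba}.

\begin{lemma}\label{jumps}
We have $D\rho=\rho'\,dx+\sum_{x\in P}s_x\delta_x$, with $\rho'\in BV$ and $\sum_{x\notin P_n}|s_x|\le C(\inf|f'|)^{-n}$. Moreover
\begin{equation}\label{jumpeq}
s_y=\sum_{f(x^\sigma)=y}\sigma\,\frac{\rho(x^\sigma)}{f'(x^\sigma)}.
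\end{equation}
\end{lemma}

\begin{proof}
Apply (\ref{DL}) to $\rho=\LL\rho$. The singular continuous part of $D\rho$ has mass at most $\lambda^{-1}$ times its own, so it vanishes. The atomic part gives (\ref{jumpeq}), in which a point $x\notin\CC$ contributes $s_x/f'(x)$. Preimages of points outside $P_{n+1}$ lie outside $P_n$, and the tail bound follows.

The absolutely continuous part gives $\rho'=\MM\rho'-\LL(\rho f''/(f')^2)$, where $\MM h=\LL(h/f')$. We have $\|\MM^nh\|_1\le\lambda^{-n}\|h\|_1$ and $\var\MM^nh\le3\lambda^{-2n}\var h+C_n\|h\|_1$. So $\MM$ has spectral radius less than $1$ on both $L^1$ and $BV$, and $\rho'\in BV$.
\end{proof}

From now on a prime denotes the derivative almost everywhere.

\section{Boundary layers and the candidate $\dot\mu$ for the derivative}\label{layers}

In this section $t>0$, and $t$ may be restricted to any set accumulating at $0$. Negative parameters are handled by considering $f_{-t}$.

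\subsection{The magnified dynamics}

Let $Y$ be the set of $(x,u)\in I\times\real$ such that $x^{\sgn u}$ is a one-sided point. We think of $(x,u)$ as the point $x+tu$. In these coordinates $f_t$ tends to the map $F$ of $Y$ defined, for almost every $u$, by
$$F(x,u)=\bigl(f(x^\sigma),\,f'(x^\sigma)u+v(x^\sigma)\bigr),\qquad\sigma=\sgn u.$$
A function $q$ on $Y$ is a family of functions $q_x$ on $\real$, extended by zero outside $Y$. We set $\|q\|_1=\sum_x\|q_x\|_1$, $\var q=\sum_x\var q_x$ and $\int q=\sum_x\int q_x$. The transfer operator of $F$, and the passage back to $I$, are given by
$$\FF q(z)=\sum_{F(x,u)=z}\frac{q_x(u)}{|f'(x^{\sgn u})|},\qquad E_tq(y)=1_I(y)\sum_xq_x\Bigl(\frac{y-x}t\Bigr).$$
Let $H_w=1_{(w,\infty)}$. Let $\chi[y,w]$ be the function equal to $H_0-H_w$ over $y$, and to zero over all other points. Define
\begin{equation}\label{bg}
b=-\sum_{x\in P}\sum_\sigma\sigma\frac{\rho(x^\sigma)}{f'(x^\sigma)}\,\chi[f(x^\sigma),v(x^\sigma)],\qquad g=-\LL\bigl((v\rho/f')'\bigr).
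\end{equation}
For $x\notin\CC$ the inner sum is $s_x\chi[f(x),v(x)]/f'(x)$. So $b$ and $g$ have finite variation by Lemma~\ref{jumps}.

\begin{lemma}\label{firstorder}
$\|\LL_t\rho-\rho-E_tb-tg\|_1=O(t^{3/2})$.
\end{lemma}

\begin{proof}
On a component $Z=(x_0,x_1)$ of $I\setminus\CC$, the density $\rho$ is the sum of a primitive of $\rho'$ and of the functions $s_x1_{(x,x_1)}$, $x\in Z$. So consider $h=k1_{(x,x_1)}$, where $x\in[x_0,x_1)$ and $k$ is Lipschitz with $|k|+|k'|+\var_Zk'\le1$. It suffices to show that, uniformly in $k$ and $x$,
\begin{align*}
(\LL_t-\LL)h={}&-t\LL\bigl(1_{(x,x_1)}(kv/f')'\bigr)+\frac{k(x)}{f'(x)}\bigl(H_{f_t(x)}-H_{f(x)}\bigr)\\
&-\frac{k(x_1)}{f'(x_1)}\bigl(H_{f_t(x_1)}-H_{f(x_1)}\bigr)+O_{L^1}(t^{3/2}),
\end{align*}
where the maps are extended from $Z$ to $\overline Z$. Indeed, replacing $f_t$ by $f+tv$ in the step functions costs $O(t^2)$, and summation then gives (\ref{bg}).

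Within distance $Ct$ of $f(x)$ and $f(x_1)$, the two sides differ pointwise by $O(t)$. Elsewhere in the image, write $f(y)=f_t(y_t)$. By (\ref{interp}),
$$y_t=y-t\frac{v(y)}{f'(y)}+O(t^2),\qquad f_t'(y_t)=f'(y)+t\Bigl(v'-\frac{f''v}{f'}\Bigr)(y)+O(t^{3/2}).$$
Also $k(y_t)-k(y)-k'(y)(y_t-y)$ is bounded by $Ct$ times the oscillation of $k'$ on $[y-Ct,y+Ct]\cap Z$, and this oscillation has integral $O(t)$. Substituting in $k(y_t)/|f_t'(y_t)|$ gives the claim.
\end{proof}

\begin{definition}
A \emph{layer} is a function $q$ on $Y$, of finite variation and supported in a strip $|u|\le U$, such that
\begin{equation}\label{layereq}
q-\FF q=b.
\end{equation}
The \emph{candidate derivative} associated to $q$ is the measure
\begin{equation}\label{mudot}
\dot\mu=\sum_x\Bigl(\int q_x\Bigr)\delta_x+h\,dx,\qquad\text{where }h=Qg-\rho\int q.
\end{equation}
\end{definition}

Equation (\ref{layereq}) involves only $f$ and $v$. Over $x\notin\CC$ the map $F$ is affine, and $\FF$ divides the variation by $|f'(x)|$. Arguing as in Lemma~\ref{jumps}, we see that every integrable solution of finite variation satisfies
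\begin{equation}\label{tail}
\sum_{x\notin P_n}\var q_x\le C(n+1)(\inf|f'|)^{-n}\le C\lambda^{-n}.
\end{equation}
In particular it vanishes over $I\setminus P$.

If $v$ is horizontal, then
\begin{equation}\label{horq}
q=-\sum_{x\notin\CC}s_x\,\chi[x,\alpha(x)]
\end{equation}
is a layer. Indeed, (\ref{tce}) gives
$$f'(x)\,\FF\chi[x,\alpha(x)]=\chi[f(x),\alpha(f(x))]-\chi[f(x),v(x)]\qquad(x\notin\CC),$$
and $v(x^\sigma)=\alpha(f(x^\sigma))$ for $x\in\CC$. So $\FF q+b=q$ by (\ref{jumpeq}). In this case (\ref{mudot}) becomes
\begin{equation}\label{formula}
\dot\mu=-\sum_xs_x\alpha(x)(\delta_x-\mu)-Q\LL\bigl((v\rho/f')'\bigr)\,dx.
\end{equation}
If $v=X\circ f$ then $\LL((v\rho/f')')=X'\rho+X\rho'$, and (\ref{formula}) is the formula of \cite[Theorem~5.1]{BS1}, normalised to have total mass zero.

\subsection{Linear response for general piecewise expanding maps}

\begin{theorem}\label{general}
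Let $f_t$ be a perturbation of a piecewise expanding map which has a unique absolutely continuous invariant probability measure. Assume that $\LL_t$ is stable for $t>0$, and consider the properties:
\begin{itemize}
\item[(a)] $\RR(t)$ has a right derivative at $0$ for every continuous $\varphi$;
\item[(b)] $\liminf_{t\downarrow0}\|\rho_t-\rho\|_1/t<\infty$;
\item[(c)] there is a layer $q$.
\end{itemize}
Then {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}. Conversely, suppose either that $q$ is a layer and $f$ is moderately recurrent, or that $v$ is horizontal and $q$ is given by {\rm(\ref{horq})}. Then
\begin{equation}\label{L1exp}
\|\rho_t-\rho-E_tq-th\|_1=o(t),
\end{equation}
and {\rm(a)} holds with derivative $\int\varphi\,d\dot\mu$.
\end{theorem}

\begin{proof}
The proof has three steps.

\smallskip
{\bf Step 1: A layer gives an almost invariant density.}

For later use, we prove the converse statement for the invariant densities $\rho_t$ of any stable family $\KK_t$ such that
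\begin{equation}\label{close}
\|(\KK_t-\LL_t)u\|_1\le Ct^{3/2}\var u,\qquad u\in BV.
\end{equation}
The stability of $\LL_t$ itself is not used in this step.

By dominated convergence, $t^{-1}E_tq\,dx\to\sum_x(\int q_x)\delta_x$ weakly, and likewise for $b$. So it suffices to prove (\ref{L1exp}). Equation (\ref{layereq}) gives $\int b=0$. Hence $\int g=0$ by Lemma~\ref{firstorder}, and $(\id-\LL)h=g$.

Put $\tilde\rho_t=\rho+E_tq+th$. Its variation is bounded, and its integral is $1+o(t)$. By Lemma~\ref{firstorder}, (\ref{layereq}) and (\ref{close}),
$$(\KK_t-\id)\tilde\rho_t=(\LL_tE_t-E_t\FF)q+O_{L^1}(t^{3/2}).$$
In view of (\ref{Qid}) and (\ref{negl}), it remains to show that $\|(\LL_tE_t-E_t\FF)q\|_1=o(t/\ln t)$.

Let $[-U_x,U_x]$ be the smallest symmetric interval supporting $q_x$, so that $U_x\le U$. Call $x$ \emph{bad} if $d(x)\le tU_x$. If $x$ is not bad then, on each half of $[-U_x,U_x]$, the map $u\mapsto(f_t(x+tu)-f(x^\sigma))/t$ is within $O(t)$ of $f'(x^\sigma)u+v(x^\sigma)$ in $C^1$. By (\ref{keller}), $x$ contributes at most $Ct^2\var q_x$. A bad $x$ contributes at most $2t\|q_x\|_1$. Thus
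$$\|(\LL_tE_t-E_t\FF)q\|_1\le Ct^2+Ct\sum_{x\text{ bad}}U_x\var q_x.$$
In the horizontal case, Lemma~\ref{holder} gives $U_x\le|\alpha(x)|\le Cd(x)^\gamma\le Ct^\gamma$ for bad $x$, and we are done. Under (\ref{rec}), let $n$ be the largest integer with $\exp(-\lambda_1^n)>Ut$. No bad point lies in $P_n$, so by (\ref{tail}) the sum is $O(\lambda^{-n})=o(1/\ln t)$.

\smallskip
{\bf Step 2: A Lipschitz bound gives an integrable solution.}

The implication (a)$\Rightarrow$(b) follows from the uniform boundedness principle. Assume $\|\rho_t-\rho\|_1\le Ct$ along a sequence $t\downarrow0$. Let $P^*$ be the smallest set containing $\CC$ and closed under one-sided images and preimages. It is countable. For $x\in P^*$, the functions $u\mapsto(\rho_t-\rho)(x+tu)$ have uniformly bounded variation. Along a subsequence they all converge in $L^1_{loc}(\real)$, to functions $q_x$. Put $q_x=0$ for $x\notin P^*$.

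Finitely many windows $[x-Ut,x+Ut]$ are disjoint for small $t$, so $\|q\|_1$ and $\var q$ are finite. Now magnify the identity
$$\rho_t-\rho=\LL_t(\rho_t-\rho)+(\LL_t\rho-\rho)$$
at a point $y\in P^*$. The magnified branches of $f_t$ converge to those of $F$, locally in $C^1$, so the first term on the right tends to $(\FF q)_y$. The second tends to $b_y$ by Lemma~\ref{firstorder}. Hence $q$ solves (\ref{layereq}).

\smallskip
{\bf Step 3: This solution is supported in a strip.}

By (\ref{tail}) we may work over $P$. The one-sided points over $P$ form the union of the forward orbits of the finitely many one-sided points over $P_1$. Within this set, therefore, a nonperiodic point has finitely many iterated preimages, and only finitely many points have more than one preimage. Of course no point has two periodic preimages.

For large $|u|$, the function $b$ vanishes, and $F$ sends the half-line attached to $\xi$ into the half-line attached to $f(\xi)$, multiplying $|u|$ by at least $\lambda$. By induction on the number of iterated preimages, $q$ has bounded support on each nonperiodic half-line. So, if $U$ is large, no point with $|u|>U$ has two $F$-preimages at which $q\ne0$.

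Let $A=\{q\ne0,\ |u|>U\}$. Up to null sets, $F$ is injective on $A$, and (\ref{layereq}) gives $q\circ F=q/|f'|$ there. Thus $F(A)\subset A$ and $\int_{F^n(A)}|q|=\int_A|q|$ for all $n$. Since $F^n(A)\subset\{|u|>\lambda^nU\}$ and $q$ is integrable, $A$ is null.
\end{proof}

Let us make (c) explicit when there are no critical connections. Call $\xi=x^\sigma$ \emph{active} if $x\in\CC$ and $\rho(\xi)>0$. Two active points $\xi,\xi'$ at which $\alpha\ne0$ are \emph{equivalent} if, for some $n,n'\ge1$,
$$\bigl(f^n(\xi),\,(f^n)'(\xi)\alpha(\xi)\bigr)=\bigl(f^{n'}(\xi'),\,(f^{n'})'(\xi')\alpha(\xi')\bigr)\quad\text{in }I\times\real.$$
So it is the orbits under the tangent map which must merge, and not only those under $f$.

\begin{corollary}\label{explicit}
Assume that $f^n(\xi)\notin\CC$ for all active $\xi$ and all $n\ge1$. Then a layer exists if and only if, for each equivalence class $\Xi$,
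$$\sum_{x^\sigma\in\Xi}\sigma\,\rho(x^\sigma)\,\alpha(x^\sigma)=0.$$
For stable perturbations of a moderately recurrent map, this is thus equivalent to {\rm(a)}.
\end{corollary}

\begin{proof}
Let $P'$ be the set of points $f^n(\xi)$, with $\xi$ active and $n\ge1$. It is forward invariant, and by (\ref{jumpeq}) it carries the jumps of $\rho$ and the function $b$. Let $q$ be a layer, and $\bar q$ its part outside $P'$. Then $\bar q$ is also the part of $\FF\bar q$ outside $P'$. As $\FF$ does not increase the $L^1$ norm, $\FF\bar q=\bar q$, and $q-\bar q$ is a layer. So we may work over $P'$, where $F$ is affine on each line.

Let $\Omega=D_uq+\sum_xs_x\delta_{(x,0)}$. By (\ref{jumpeq}), the derivative of (\ref{layereq}) with respect to $u$ is
$$\Omega=F_*(\Omega/f')+\sum_{\xi=x^\sigma\text{ active}}\frac{\sigma\rho(\xi)}{f'(\xi)}\,\delta_{(f(\xi),v(\xi))}.$$
By (\ref{tce}), the only finite measure solving this equation is
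$$\Omega=\sum_{\xi=x^\sigma\text{ active}}\ \sum_{n\ge1}\frac{\sigma\rho(\xi)}{(f^n)'(\xi)}\,\delta_{(f^n(\xi),\ \alpha(f^n(\xi))-(f^n)'(\xi)\alpha(\xi))}.$$
Its mass over each $y$ is $s_y$. Hence a layer exists if and only if $\Omega$ is supported in a strip. For large $|w|$, the points $\xi$ which contribute to the atom at $(y,\alpha(y)-w)$, if any, form a whole class $\Xi$. The mass of this atom is $w^{-1}\sum_\Xi\sigma\rho(\xi)\alpha(\xi)$. Each class occurs for arbitrarily large $|w|$, which ends the proof.
\end{proof}

\section{Proof of the main theorem}\label{mainsec}

We return to unimodal perturbations, and to both signs of $t$. We write $\mu(\varphi)$ for $\int\varphi\,d\mu$. If $c$ has period $p$, with the orientation of \S\ref{periodic}, put
$$\nu=\frac1p\sum_{k=0}^{p-1}\delta_{c_k},\qquad w(t)=\frac{p\,\rho(c^-)\,\tau(t)}{1+p\,\rho(c^-)\,\tau(t)},$$
with $w(t)=1$ when $\tau(t)=\infty$. If $c$ is not periodic, put $w=0$.

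\begin{theorem}\label{main}
Let $f_t$ be a unimodal perturbation of an arbitrary piecewise expanding, piecewise $C^3$ unimodal map. The following are equivalent:
\begin{enumerate}
\item $\RR(t)$ is differentiable at $0$ for every $\varphi\in C^\infty(I)$;
\item $\RR(t)$ is differentiable at $0$ for every $\varphi\in C^0(I)$;
\item $v$ is horizontal and $\tau(t)=o(t)$.
\end{enumerate}
In this case $\RR'(0)=\dot\mu(\varphi)$, with $\dot\mu$ given by {\rm(\ref{formula})}. More generally, whenever $v$ is horizontal, every continuous $\varphi$ satisfies
\begin{equation}\label{expansion}
\RR(t)=\RR(0)+t\,\dot\mu(\varphi)+w(t)\bigl(\nu(\varphi)-\mu(\varphi)\bigr)+o\bigl(|t|+w(t)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Assume (\ref{expansion}) for the moment. Then (iii) implies (ii), with the stated derivative, and (ii) implies (i). If (i) holds, then $v$ is horizontal by Theorem~\ref{necessity} below. If $c$ is periodic, take a smooth $\varphi$ with $\nu(\varphi)-\mu(\varphi)=1$. By (\ref{expansion}), $w(t)/t$ has a two-sided limit, which is zero because $w\ge0$. By (\ref{positive}) this gives (iii).

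We now prove (\ref{expansion}). We have $J=0$, so $\delta(t)=O(t^2)$. By symmetry we may take $t>0$.

\smallskip
{\bf Step 1: The parameters with $\tau=0$ or $\tau=\infty$.}

On the set where $\tau(t)=0$, the family $\LL_t$ is stable by Lemma~\ref{complexity}, and Theorem~\ref{general} gives (\ref{expansion}). If $\tau(t)=\infty$, then $G_t(T_t)\subset T_t$. The cycle of intervals $f_t^k(T_t)$, $0\le k<p$, then carries an absolutely continuous invariant probability measure, which must be $\mu_t$. Each interval has measure $1/p$ and shrinks to $c_k$. So $\mu_t\to\nu$ along these parameters, as required.

From now on $0<\tau(t)<\infty$. We omit the index $t$ from $G$, $T$ and $\Gamma$, and we consider $G$ only on a small fixed neighbourhood of $c$.

\smallskip
{\bf Step 2: The time spent near the periodic orbit.}

Since $c\in\Gamma$, the points $G^k(c)$, $k\ge2$, lie to the right of $T$ and move away from it geometrically. Let $y$ be the first of them which exceeds $c+t^{3/2}$. Put
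$$V=\{x\mid G(x)\le G(y)\},\qquad W=(y,G(y)].$$
Then $V$ is an interval containing $T$ with right endpoint $y$. Moreover $G(V)\subset V\cup W$ and $|V|\asymp|W|\asymp t^{3/2}$. For $x\in V$ let $n(x)$ be the first $n\ge1$ with $G^n(x)\in W$. We claim that
\begin{equation}\label{time}
\int_Vn\,dx=\tau+o(t+\tau).
\end{equation}

Let $T^{j}$ be the set of $x$ with $G^i(x)\in T$ for $0\le i\le j$. The map $G^j$ sends each component of $T^j$ diffeomorphically onto $T$, with distortion $1+O(|T|)$ by (\ref{dist}). Hence
$$|T^j\setminus T^{j+1}|=(1+O(|T|))\,|T^j|\,|\Gamma|/|T|.$$
So $|T^j|\to0$, and summing over $j$ gives $\sum_j|T^j|=(1+O(|T|))\tau$. If $j(x)$ is the first entrance time of $x\in T$ into $\Gamma$, this says that $\int_T(j+1)\,dx=(1+o(1))\tau$. Also, $x\mapsto G^{j(x)}(x)$ sends Lebesgue measure on $T$ to a measure on $\Gamma$ with density at most $C|T|/|\Gamma|$.

On $V\setminus T$ the map $G$ multiplies the distance to $T$ by at least $\lambda$, so that $n(x)\le C|\ln\dist(x,T)|$ there. On $\Gamma$ we have $\dist(G(x),T)\ge\dist(x,\partial\Gamma)$. Therefore $\int_{V\setminus T}n\,dx\le C|V||\ln|V||=o(t)$, and, since $|T|=O(t^2)$,
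\begin{align*}
\int_T(n-j)\,dx\le C|T|\,|\ln|\Gamma||&=C|T|\,|\ln|T||+C|T|\ln\frac{|T|}{|\Gamma|}\\
&\le o(t)+C\sqrt{|T|\tau}=o(t+\tau).
\end{align*}
This proves (\ref{time}).

\smallskip
{\bf Step 3: Accelerating the dynamics.}

Define $\hat f_t=f_t$ outside $V$, and $\hat f_t(x)=G^{n(x)}(x)$ on $V$. The orbit of $c$ leaves $V$ at an endpoint of $W$. So every branch $Z\subset V$ of $\hat f_t$ is mapped onto the interior of $W$, and by (\ref{dist})
$$\sum_{Z\subset V}\sup_Z|\hat f_t'|^{-1}\le C|V|/|W|\le C.$$
Fix $n$, and take $t$ and an interval $A$ small. The interval is not cut until one of its images meets $V$. It then splits into at most two pieces outside $V$, and pieces inside $V$, which are sent into $W$. None of these pieces meets $V$ during the next $n$ steps, because $G$ sends points outside $V$ to the right of $W$. Thus the sum in (\ref{weights}) is at most $C\lambda^{-n}$, and the transfer operators $\widehat\LL_t$ of $\hat f_t$ are stable.

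Since $\|(\widehat\LL_t-\LL_t)u\|_1\le2|V|\|u\|_\infty$, condition (\ref{close}) holds. By Step~1 of the proof of Theorem~\ref{general}, the invariant density $\hat\rho_t$ of $\hat f_t$ satisfies
\begin{equation}\label{hatexp}
\int\varphi\,\hat\rho_t\,dx=\mu(\varphi)+t\,\dot\mu(\varphi)+o(t).
\end{equation}

We also claim that $\hat\rho_t\to\rho(c^-)$ uniformly on $V$. Fix $n$. The endpoints of the images of the branches of $\hat f_t^n$ lie in $\partial I$ or among the points $f_t^k(y)$, $0\le k\le n+p$. For small $r$ and $t$, none of them lies in $A=(c-r,y)$. Applying (\ref{DL}) and (\ref{dist}) to $\hat\rho_t=\widehat\LL_t^n\hat\rho_t$, we get
$$|D\hat\rho_t|(A)\le\lambda^{-n}\var\hat\rho_t+C\int_A\hat\rho_t\,dx\le C(\lambda^{-n}+r).$$
By (\ref{QQ}), the mean of $\hat\rho_t$ on $(c-r,c)$ tends to that of $\rho$. Letting $t\to0$, then $r\to0$, then $n\to\infty$ proves the claim. Together with (\ref{time}), it gives
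\begin{equation}\label{mass}
m_t:=p\int_Vn\,\hat\rho_t\,dx=p\,\rho(c^-)\,\tau+o(t+\tau).
\end{equation}

\smallskip
{\bf Step 4: Putting back the skipped iterates.}

The measure
$$\varphi\mapsto\int\varphi\,\hat\rho_t\,dx+\int_V\ \sum_{0<k<pn(x)}\varphi(f_t^k(x))\,\hat\rho_t(x)\,dx$$
is finite, absolutely continuous and $f_t$-invariant, so it is a multiple of $\mu_t$. In the second term, $f^k_t(x)$ is within $o(1)$ of $c_k$. This term therefore equals $m_t(\nu(\varphi)+o(1))+O(|V|)$. By (\ref{hatexp}),
$$\RR(t)=\frac{\mu(\varphi)+t\,\dot\mu(\varphi)+m_t(\nu(\varphi)+o(1))+o(t)}{1+m_t+o(t)}.$$
Finally $m_t/(1+m_t)=w(t)+o(t+w(t))$ by (\ref{mass}), and (\ref{expansion}) follows.
\end{proof}

\begin{corollary}\label{threshold}
Let $f$ be a piecewise expanding, piecewise $C^3$ unimodal map. If $c$ is not periodic, or if $\kappa(0)<1$, then a unimodal perturbation of $f$ has linear response if and only if $v$ is horizontal. If $\kappa(0)\ge1$, there is a unimodal perturbation with $v=0$ for which $\mu_t$ is not weakly continuous at $0$.
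\end{corollary}

\begin{proof}
If $\kappa(0)<1$ and $J=0$, then $\tau(t)=O(t^2)$ by (\ref{leak}). If $\kappa(0)\ge1$, take $f_t=f+t^2\psi$, with $\psi$ smooth, supported near $c$, and such that $-\delta(t)\asymp t^2$. Then $\kappa(t)\ge1-Ct^2$, so $|\Gamma_t|=O(|T_t|^2)$ by (\ref{leak}). Hence $w(t)$ is bounded below, and we conclude by (\ref{expansion}).
\end{proof}

\begin{remark}\label{anomalous}
Goodness requires both multipliers $|G_0'(c^\pm)|$ to exceed $2$, which is strictly stronger than $\kappa(0)<1$. Every pair of multipliers larger than $1$ occurs for a mixing map: modify the tent map whose turning point has period three, without moving this orbit.

Suppose that $J=0$, $\delta(t)<0$, $\kappa(t)=1-kt+o(t)$ and $|T_t|=lt^2+o(t^2)$, with $k,l>0$. By (\ref{leak}), $\tau(t)=lt/k+o(t)$ for $t>0$. So $\mu_t$ has the right derivative
$$\dot\mu+p\,\rho(c^-)\,\frac lk\,(\nu-\mu).$$
Whenever $\kappa(0)=1$ this happens for suitable families $f+tv+t^2\psi$, with $v$ vanishing on the orbit of $c$. Scaling $\psi$ changes $l$, and leaves $v$ and $k$ unchanged.
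\end{remark}

\section{Necessity of horizontality for smooth observables}\label{necsec}

The following result completes the proof of Theorem~\ref{main}. Its second assertion covers the periodic case left open after \cite[Theorem~7.1]{BS1}.

\begin{theorem}\label{necessity}
Let $f_t$ be a unimodal perturbation with $J\ne0$. Then there is $\varphi\in C^\infty(I)$ such that $\RR(t)$ is not differentiable at $0$. If the closure of the orbit of $c$ does not contain $\supp\mu$, we can ensure that $|\RR(t)-\RR(0)|\ge C^{-1}|t\ln|t||$ for all small $t$ of one sign.
\end{theorem}

We begin with a decomposition which serves in both cases. If $c$ is periodic, we replace $t$ by $-t$ if necessary so that $\delta(t)>0$ for $t>0$, and we keep only these parameters. Then $\LL_t$ is stable by Lemma~\ref{complexity}. Put
$$S_1=\frac{\rho(c^+)}{f'(c^+)}-\frac{\rho(c^-)}{f'(c^-)},\qquad D_k=(f^{k-1})'(c_1),\qquad S_k=S_1/D_k\quad(k\le M_f),$$
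and $S_k=0$ for $k>M_f$. By (\ref{positive}), $S_1\ne0$. By (\ref{jumpeq}), $s_x=\sum_{c_k=x}S_k$, and so $b=-\sum_kS_k\chi[c_k,v(c_{k-1})]$. Lemma~\ref{firstorder} becomes
$$\LL_t\rho-\rho=\sum_{k\ge1}e_k+tg+O_{L^1}(|t|^{3/2}),\qquad e_k=S_k\bigl(H_{f_t(c_{k-1})}-H_{c_k}\bigr).$$
Define $z_1=e_1$ and $z_{n+1}=\LL_tz_n+e_{n+1}$. Then $\|z_n\|_1\le C|t|$ and $\var z_n\le C$. The sum $\Sigma_N=\sum_{n<N}z_n$ satisfies $(\id-\LL_t)\Sigma_N=\sum_{k\le N}e_k-z_N$. Recall that $\rho_t-\rho=Q_t(\LL_t\rho-\rho)$. If $N\asymp|\ln|t||$, then (\ref{Qid}), (\ref{negl}) and (\ref{QQ}) give
\begin{equation}\label{decomp}
\rho_t-\rho=\Sigma_N-\rho_t\int\Sigma_N+Q_tz_N+tQg+o_{L^1}(t).
\end{equation}
Since $\int z_n=\sum_{k\le n}\int e_k=-tS_1J+O(|t|\lambda^{-n}+t^2)$, we also have
\begin{equation}\label{flux}
\int\Sigma_N=-tS_1JN+O(t).
\end{equation}

\begin{proof}[Proof if the closure of the orbit of $c$ does not contain $\supp\mu$]
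Take $t>0$, and a smooth $\varphi$ with $\mu(\varphi)=1$ which vanishes near the closure of the orbit. It suffices to find $N\asymp|\ln t|$ such that
\begin{equation}\label{goal}
\varphi z_n=0\quad(n<N),\qquad\var z_N\le t\,e^{o(N)}.
\end{equation}
Indeed, (\ref{Q}) then gives $\|Q_tz_N\|_1=o(Nt)$, and (\ref{decomp})--(\ref{flux}) give $\RR(t)-\RR(0)=(S_1J+o(1))Nt$. Below, $\eta>0$ is a small constant.

Suppose first that $c$ has period $p$. Then $z_{n+1}=\LL_tz_n$ for $n\ge p$, and $z_{2p}$ is supported in $A=[c,c+C_1t]$, where $C_1t\ge\delta(t)$. Let $j$ be the first integer with $G_t^j(c+C_1t)\ge c+\eta$, and let $N=(j+2)p\asymp|\ln t|$. The first part of (\ref{goal}) holds for small $\eta$. The interval $G_t^j(A)$ contains $[G_t^j(c),G_t^{j+1}(c)]$, so its length is at least $(\lambda-1)(G^j_t(c)-c)$. As it reaches $c+\eta$, its length is at least $\eta/C$. By (\ref{dist}) we get $\var z_N\le Ct$.

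Suppose now that $c$ is not periodic. Let $A_0=[c-t,c+t]$, and let $A_{n+1}$ be the smallest interval containing $f_t(A_n)$ and $c_{n+1}$. Then $z_n$ is supported in $A_n$, and $|A_{n+1}|\le|f_t(A_n)|+Ct$. Let $N$ be the first integer with $|A_N|\ge\eta$. Again the first part of (\ref{goal}) holds.

Call $n$ a \emph{fold} if $c\in A_n$. We have $|A_{n+1}|\ge|A_n|/2$ at folds, and $|A_{n+1}|\ge\lambda|A_n|$ otherwise. For each $k$ there is $r_k>0$ such that, for small $t$, a fold with $|A_n|\le r_k$ is followed by $k$ times which are not folds. So, for small $\eta$, there is $\lambda_2>1$ with
$$|A_{n'}|\ge C^{-1}\lambda_2^{n'-n}|A_n|,\qquad n\le n'\le N.$$
It follows that $N\asymp|\ln t|$ and $\sum_{n<N}(|A_n|+t/|A_n|)\le C$. It also follows that the number of folds before $N$ is at most $N/k+C_k$ for every $k$, hence is $o(N)$.

Let $K_n=C$ at folds and $K_n=1+C(|A_n|+t/|A_n|)$ otherwise, so that $\prod_{n<N}K_n=e^{o(N)}$. If $n$ is not a fold, then $|f_t'|=|f'(c_n)|(1+O(|A_n|))$ on $A_n$. In that case, by (\ref{DL}), $\LL_t$ divides the variation of $z_n$ by $|f'(c_n)|$, up to a factor $1+O(|A_n|)$. Thus, for all $1\le n<N$,
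\begin{align*}
|A_{n+1}|\,|S_{n+1}|&\le K_n|A_n|\,|S_n|,\\
|A_{n+1}|\var z_{n+1}&\le K_n|A_n|\var z_n+2|A_{n+1}|\,|S_{n+1}|.
\end{align*}
Hence $\eta\var z_N\le2N|A_1||S_1|\prod_{n<N}K_n\le t\,e^{o(N)}$, which proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof if the closure of the orbit of $c$ contains $\supp\mu$]
Here the orbit is infinite, and both signs of $t$ are available. As in the corrigendum to \cite{BS1}, we use its close approaches to a periodic point. A nontrivial component of $\supp\mu$ is mapped into itself by an iterate of $f$, so it contains a periodic point $\zeta$, of period $m$, say. The orbit of $c$ accumulates on $\zeta$ without hitting it. The orbit of $\zeta$ avoids $c$, and also $\partial I$, because $c_k\ge\min(c,c_2)>0$ for all $k$.

Take a smooth $\varphi$ with $\mu(\varphi)=0$ which equals $1$ on the orbit of $\zeta$, and put $\ell(h)=\int\varphi\,Qh\,dx$. By (\ref{Q}) and (\ref{Qid}),
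\begin{equation}\label{ell}
|\ell(h)|\le C\var h,\qquad\ell(h)=\int\varphi h\,dx+\ell(\LL h).
\end{equation}

\smallskip
{\bf Step 1: Large branches at the critical value.}

For infinitely many $n$, the point $c_n$ is strictly closer to $\zeta$ than $c_1,\dots,c_{n-1}$ and $0$. The latter points include all endpoints of images of branches of $f^{n-1}$. So $f^{n-1}$ maps an interval with endpoint $c_1$ diffeomorphically onto the interval between $c_n$ and $2\zeta-c_n$. Iterate further by $f^m$ and use (\ref{dist}). We obtain a small $\eta>0$, integers $n_i\to\infty$, and intervals $B_i$ with endpoint $c_1$, such that $f^{n_i}$ is a diffeomorphism on $B_i$ and $f^{n_i}(B_i)\supset[\zeta-2\eta,\zeta+2\eta]$.

Let $x_i\in B_i$ be the preimage of $\zeta$. For $j\ge0$, let $B_{i,j}\ni x_i$ be the interval which $f^{n_i+jm}$ maps diffeomorphically onto $[\zeta-\eta,\zeta+\eta]$. By (\ref{dist}), both components of $B_i\setminus B_{i,0}$ have length comparable to $|B_i|$. So does $B_{i,j}\subset B_{i,0}$, for each fixed $j$.

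\smallskip
{\bf Step 2: Comparison with the unperturbed dynamics.}

Consider the parameters $t$ such that $x=c_1+tJ$ lies in $B_{i,0}$, with $i$ large. Then $|t|\asymp|B_i|$, and $c_1+(1+\eta')tJ\in B_i$ for a constant $\eta'>0$. Let $N$ be the largest integer with $\Lambda^N\le|t|^{-1/10}$. Since $\Lambda^{n_i}|B_i|\ge4\eta$, we have $N\le n_i$. Put
$$\beta_k=D_k\sum_{j<k}\frac{v(c_j)}{D_{j+1}}=JD_k+O(1).$$
We claim that, for $1\le k\le N$, the point $c$ is not between $c_k$ and $f_t^k(c)$, and
$$f_t^k(c)=c_k+t\beta_k+O(t^2\Lambda^{2k}).$$
By Taylor's formula, the estimate at time $k$ follows from the claim at earlier times. Compare it with
$$f^{k-1}(c_1+(1+\eta')tJ)=c_k+(1+\eta')tJD_k+O(t^2\Lambda^{2k}).$$
If $k$ exceeds a fixed $k_0$, then $f_t^k(c)$ lies in the interior of $f^{k-1}(B_i)$, which avoids $c$ and has $c_k$ as an endpoint. For $k\le k_0$ it is enough that $t$ be small. This proves the claim.

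Let $\tilde z_n=S_1\LL^{n-1}(H_x-H_{c_1})$, so that $\var\tilde z_N\le C\lambda^{-N}$. By the claim and induction, for $n\le N$,
\begin{align*}
z_n&=S_n(H_{c_n+t\beta_n}-H_{c_n})+O_{L^1}(t^2\Lambda^{2n}),\\
\tilde z_n&=S_n(H_{c_n+tJD_n}-H_{c_n})+O_{L^1}(t^2\Lambda^{2n}).
\end{align*}
Thus $\|z_N-\tilde z_N\|_1=O(|t|\lambda^{-N}+|t|^{9/5})$. By (\ref{negl}) and (\ref{QQ}), $Q_tz_N=Q\tilde z_N+o_{L^1}(t)$. Also
$$\sum_{n<N}\int\varphi\,(z_n-\tilde z_n)\,dx=-t\sum_{n\ge1}S_n(\beta_n-JD_n)\varphi(c_n)+o(t),$$
and $\mu_t(\varphi)\int\Sigma_N=o(t)$ by (\ref{QQ}) and (\ref{flux}). Inserting these estimates in (\ref{decomp}) and using (\ref{ell}), we find a constant $K$ such that
\begin{equation}\label{compare}
\RR(t)-\RR(0)=S_1\,\ell(H_x-H_{c_1})+Kt+o(t).
\end{equation}

\smallskip
{\bf Step 3: Conclusion.}

Suppose that $\RR$ is differentiable at $0$. Subtract the two instances of (\ref{compare}) in which $x$ is an endpoint of $B_{i,j}$. We see that $a_{i,j}=\ell(1_{B_{i,j}})/|B_{i,j}|$ converges as $i\to\infty$, to a limit independent of $j$.

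On the other hand, $\LL^{n_i+jm}(1_{B_{i,j}})/|B_{i,j}|$ has uniformly bounded variation by (\ref{dist}). The Birkhoff sum of $\varphi$ of length $n_i+jm$ has uniformly bounded oscillation on $B_{i,j}$. So (\ref{ell}) gives
$$a_{i,j}=\sum_{k<n_i}\varphi(f^k(x_i))+jm+O(1),$$
uniformly in $i$ and $j$. For large fixed $j$, the difference $a_{i,j}-a_{i,0}$ cannot tend to zero. This is a contradiction.
\end{proof}

\appendix
\section{An example}\label{example}

We show that, in Theorem~\ref{general}, property (a) does not imply horizontality, and that (c) does not imply (a) without a recurrence assumption.

Let $K$ be the Cantor set of points of $I$ whose decimal digits are all $3$ or $7$. Let $a=0.7333\ldots$, $a'=0.6333\ldots$, and $\CC=\{j/10\mid0\le j\le10\}\cup\{a,a'\}$. For $y\in K$ define
$$f(x)=10x\bmod1\ \text{ on }[0,0.9],\qquad f(x)=y(10x-9)\ \text{ on }[0.9,1].$$
Then $f(a)=f(a')=1/3$ is a fixed point. On $[0,0.9]$ let $v$ be piecewise affine, equal to $1$ at $a^+$ and $(a')^-$, and to $0$ at the other one-sided points of $\CC$. This determines $\alpha(y^+)$, which is continuous in $y\in K$. On $[0.9,1]$ let $v(x)=\alpha(y^+)(10x-9)$, and put $f_t=f+tv$.

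The family is stable, uniformly in $y$, since the slopes exceed $3$ and $\CC$ is fixed. Every interval eventually covers $I$ under $f$, up to finitely many points, so $\rho$ is unique and bounded below. Since $\alpha(a^+)=-1/10$, the function $v$ is never horizontal. As $f''=0$, the proof of Lemma~\ref{jumps} shows that $\rho$ is constant on $(0.6,a)$. Hence the total contribution of $a$ and $a'$ to $b$ is $-\frac1{10}s_a\,\chi[1/3,1]$.

If the orbit of $y$ avoids $a$, then $s_a=0$, and (\ref{horq}) defines a layer by the same computation as before. For $y=0.3737\ldots$ the set $P$ is finite, so (\ref{rec}) and (a) hold.

If the orbit of $y$ hits $a$, then $s_a\ne0$, and there is no layer. Indeed, by (\ref{layereq}) and (\ref{tail}), a layer would vanish over $a'$ and over the points $j/10$, $j\geq1$. It would then equal $-s_x\chi[x,\alpha(x^+)]$ along the orbit of $y$, up to $x=a$. So $q_a$ would vanish for $u>0$, while $F(a,u)=(1/3,10u)$ for $u<0$. Integrating (\ref{layereq}) over the invariant half-line $\{1/3\}\times(0,\infty)$ would give $s_a=0$.

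For large $N$, let $K_N$ be the set of $y\in K$ such that, for all $0<t\le1/N$, the map $f_t$ has an invariant probability density within $L^1$ distance $Nt$ of $\rho$. This set is closed, by (\ref{LY}), Helly's theorem and the uniqueness of $\rho$. By (b)$\Rightarrow$(c), it misses the iterated preimages of $a$, which form a countable dense subset of $K$. By Baire's theorem, some $y\in K$ is neither such a preimage nor in any $K_N$. For this $y$, (c) holds and (a) fails.

\end{document}
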